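\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{letterprop}[letterthm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ab}[1]{#1_{\mathrm{ab}}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\step}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\defic}{def}
\DeclareMathOperator{\adef}{adef}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Presentations of subgroups of right-angled Artin groups]{Efficiency and
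presentation length for subgroups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the right-angled Artin group of a connected flag complex $\Sigma$,
and let $\Gamma_n$ be the kernel of the exponent-sum map $G\to\Z/n$. Bridson
and Tweedale found efficient presentations of $\Gamma_n$ for triangle-free
$\Sigma$. For arbitrary $\Sigma$ we construct presentations on a minimal
generating set and determine the abelianized deficiency exactly. The
presentations are efficient whenever $\pi_1(\Sigma)$ has the same weight as its
abelianization; this includes all graphs, all surfaces and all simply connected
complexes. We also prove a lower bound that homology does not detect. Suppose
that loops of length four in $\Sigma$ are null-homotopic, as they are in any
barycentric subdivision. Then the number of relators of length at most three
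needed to present $\Gamma_n$, on any generating set, is $O(\log n)$ if the
Bestvina--Brady kernel is finitely presented, and is at least $n/7$ otherwise.
Bridson and Tweedale's conjecture on the deficiency remains open when
$\pi_1(\Sigma)$ is perfect. We show that it implies that the free powers of
every non-trivial finitely presented group have unbounded weight.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\noindent A finite flag complex $\Sigma$ determines a right-angled Artin group
$G$, together with a homomorphism $\pi:G\to\Z$ that sends every standard
generator to~$1$. M.~Bestvina and N.~Brady~\cite{BB} proved that $H=\ker\pi$ is
finitely presented exactly when $\Sigma$ is simply connected, and is of type
$\mathrm{FP}_2$ exactly when $\Sigma$ is $1$-acyclic. W.~Dicks and
I.~Leary~\cite{DL} then wrote down presentations of $H$.

M.~Bridson and M.~Tweedale~\cite{BT} asked how much of this behaviour is
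visible in the finitely presented groups $\Gamma_n=\pi^{-1}(n\Z)$. Their main
theorem concerns a connected triangle-free complex with $N$ vertices: in this
case they construct an efficient presentation of $\Gamma_n$ with $N$ generators
and $N-1+n(1-\chi(\Sigma))$ relations. For $2$-complexes they give a procedure
that simplifies presentations, without a claim of optimality, and they prove
that the abelianized deficiency of $\Gamma_n$ is bounded if and only if
$H_1(\Sigma)=0$. They conjecture that the deficiency tends to infinity whenever
$\Sigma$ is not simply connected~\cite[Conjecture~6.1]{BT}.

The open case of the conjecture is the one in which $\pi_1(\Sigma)$ is perfect,
and there it predicts arbitrarily large relation gaps. Presentations with a
relation gap were found recently by L.~Bartholdi, M.~Bridson, R.~Mikhailov and
J.~Nicholson~\cite{BBMN}, but their argument depends on torsion and does not
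apply to $\Gamma_n$.

Our first aim is to remove the triangle-free hypothesis. Throughout the paper,
$\Sigma$ is a finite connected flag complex of any dimension, with $N$ vertices
and $E$ edges. We put $P=\pi_1(\Sigma)$ and write $\delta$ for the least number
of generators of $H_1(\Sigma;\Z)$. The \emph{weight} $w(Q)$ of a group $Q$ is
the least size of a subset whose normal closure is $Q$, and $Q^{*m}$ is the
free product of $m$ copies of $Q$. As in~\cite{BT}, deficiency means relations
minus generators.

\begin{letterthm}[Theorems~\ref{th:upper} and~\ref{th:defic}]\label{lth:pres}
For every $n\ge1$, the group $\Gamma_n$ has a presentation with $N$ generators
and $E+w(P^{*(n-1)})$ relations. The least number of generators of its relation
module is $E+(n-1)\delta$, and
\[
\adef(\Gamma_n)=E-N+(n-1)\delta .
\]
\end{letterthm}

\begin{lettercor}[Corollary~\ref{cor:efficient}]\label{lth:efficient}
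If $w(P)=\delta$, then $\Gamma_n$ has an efficient presentation on a minimal
generating set, with $N$ generators and $E+(n-1)\delta$ relations.
\end{lettercor}

The hypothesis involves only the fundamental group. It holds when $P$ is
trivial, free, soluble, a surface group, a knot group, or a finite group that
is not perfect. For a graph, $\delta=E-N+1$ and one recovers the count of
Bridson and Tweedale. For a simply connected complex, every $\Gamma_n$ can be
presented with the same numbers of generators and relations as $G$ itself.

Our second aim is to detect a perfect fundamental group in the presentations of
$\Gamma_n$. By Theorem~\ref{lth:pres}, counting generators of the relation
module cannot do this. We use T.~Delzant's \emph{presentation length}
$T(\Gamma)$, the minimum of $\sum_r\max(|r|-2,0)$ over all finite presentations
of $\Gamma$, on all generating sets~\cite{Delzant}. Let $\Pbar$ be the quotient
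of $P$ obtained by killing all edge loops of length four. If $\Sigma$ is a
barycentric subdivision, as is assumed in the simplification procedure
of~\cite[\S7]{BT}, then $\Pbar=P$.

\begin{letterthm}[Theorem~\ref{th:length}]\label{lth:length}
Every subgroup $\Gamma$ of finite index in $G$ satisfies
\[
T(\Gamma)\ge\tfrac17\,w(\Pbar)\,[G:\Gamma].
\]
\end{letterthm}

Since $T(\Gamma)\le2E\,[G:\Gamma]$, the order of growth is optimal when
$\Pbar\ne1$.

\begin{lettercor}[Corollary~\ref{cor:dichotomy}]\label{lth:dichotomy}
Suppose that every edge loop of length four in $\Sigma$ is null-homotopic.
\begin{enumerate}
\item If $H$ is finitely presented, then $T(\Gamma_n)=O(\log n)$.
\item If $H$ is not finitely presented, then $n/7\le T(\Gamma_n)\le2En$. In
particular, a finite presentation of $\Gamma_n$ whose relators have length at
most $\ell$ has at least $n/(7\ell)$ relators.
\end{enumerate}
\end{lettercor}

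When $P$ is perfect, $\Gamma_n$ has a relation module that is generated by
$O(\log n)$ words of length at most three (Proposition~\ref{prop:log}). Thus if
$P$ is perfect and $\Pbar\neq1$, there is an exponential gap between the length
needed to generate a relation module and the length needed to present the
group.

These results do not settle the conjecture of Bridson and Tweedale: they leave
open the possibility of presentations with a few very long relators.
Theorem~\ref{lth:pres} shows what a proof of the conjecture would have to
contain.

\begin{letterprop}[Proposition~\ref{prop:weight}]
If $\defic(\Gamma_n)\to\infty$, then $w(P^{*m})\to\infty$. Hence the conjecture
implies that the free powers of every non-trivial finitely presented group have
unbounded weight.
\end{letterprop}

The paper is arranged as follows. In \S\ref{sec:raag} and
\S\ref{sec:invariants} we collect the facts and definitions that we need. The
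presentations are constructed in \S\ref{sec:construct} and compared with the
homological lower bound in \S\ref{sec:defic}. In \S\ref{sec:length} we study
presentation length, first by a local argument about a single triangle and then
by a global count. We return to the conjecture in \S\ref{sec:limits}.

\section{Right-angled Artin groups}\label{sec:raag}
\subsection{The groups and their classifying spaces}
Let $V$ be the vertex set of $\Sigma$. The group $G$ is generated by $V$,
subject to the relation $uv=vu$ for each edge $\{u,v\}$. It has an
Eilenberg--Mac~Lane space $K$ with one vertex and with a $(j+1)$-cube for each
$j$-simplex of $\Sigma$; the universal cover of $K$ is a $\mathrm{CAT}(0)$ cube
complex~\cite{CD}. We write $K_n$ for the cover of $K$ with fundamental group
$\Gamma_n$. Its vertex set is $\Z/n$, and for each $v\in V$ and each $k$ it has
a $v$-edge from $k$ to $k+1$.

Fix a vertex $o\in V$ and a maximal tree in $\Sigma$, and let $p_v$ be the path
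in this tree from $v$ to $o$. The group $L=\pi_1(\Sigma^{(1)},o)$ is free of
rank $E-N+1$. A basis consists of the loops $p_u^{-1}(u,v)p_v$, one for each
edge outside the tree.

\subsection{Words and medians}
A word in the letters $V^{\pm1}$ is \emph{reduced} if no shorter word
represents the same element of $G$. A \emph{shuffle} exchanges two consecutive
letters whose underlying vertices are joined by an edge. Any two reduced words
for the same element differ by a sequence of shuffles~\cite{HM}.

Give $G$ the word metric, and let $I(g,h)$ be the set of elements that lie on
some geodesic from $g$ to $h$. The Cayley graph of $G$ is the $1$-skeleton of a
$\mathrm{CAT}(0)$ cube complex, so it is a median graph~\cite{Chepoi}. This
means that $I(g,h)\cap I(h,k)\cap I(k,g)$ is always a single point, the
\emph{median} of $g,h,k$. In a median graph, the vertices that are closer to
one end of a given edge than to the other form a convex set.

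For $y,g\in G$, let $D_y(g)\subset V^{\pm1}$ be the set of first letters of
reduced words for $y^{-1}g$, and let $\sigma_y(g)\subset V$ be the set of
underlying vertices.

\begin{lemma}\label{lem:words}
Let $y,g,h,k\in G$.
\begin{enumerate}
\item\label{w:first} Fix a reduced word for $y^{-1}g$. A letter belongs to
$D_y(g)$ if and only if it has an occurrence in this word whose vertex is
joined by an edge to the vertex of every earlier letter. In particular,
$\sigma_y(g)$ is a simplex of $\Sigma$ when $g\ne y$.
\item\label{w:majority} If $m$ is the median of $g,h,k$, then $D_y(m)$ consists
of the letters that lie in at least two of $D_y(g)$, $D_y(h)$, $D_y(k)$.
\item\label{w:between} If $D_y(g)\cap D_y(h)=\emptyset$, then $y\in I(g,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The occurrences described in~(\ref{w:first}) are exactly those that can be
shuffled to the front. For~(\ref{w:majority}), note that $a\in D_y(g)$ if and
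only if $g$ is closer to $ya$ than to $y$. The set of such $g$ is convex, and
so is its complement. Whichever of these two sets contains two of $g,h,k$
therefore contains $m$. For~(\ref{w:between}), let $x$ be the median of
$y,g,h$. Then $D_y(x)\subset D_y(g)\cap D_y(h)$, so $x=y$.
\end{proof}

\section{Invariants of presentations}\label{sec:invariants}
\subsection{Deficiency and weight}
We write $d(Q)$ for the least number of generators of a group $Q$. Let
$\Gamma=F/R$ be finitely presented, with $F$ free of finite rank. The
\emph{relation module} is the $\Z\Gamma$-module $R/[R,R]$. Subtracting $d(F)$
from the least number of normal generators of $R$ gives the \emph{deficiency}
of $F/R$, and subtracting it from the least number of module generators of
$R/[R,R]$ gives the \emph{abelianized deficiency}. The minima over all choices
of $F/R$ are denoted $\defic(\Gamma)$ and $\adef(\Gamma)$.
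By~\cite[Lemma~2]{BTtorsion},
\begin{equation}\label{eq:lower}
\defic(\Gamma)\ge\adef(\Gamma)\ge d(H_2(\Gamma))-\rk H_1(\Gamma),
\end{equation}
where $\rk$ is torsion-free rank. A presentation whose deficiency equals the
right-hand side is \emph{efficient}.

The weight of a group is called its killing number in~\cite{BT}. The trivial
group has weight~$0$, and one always has $d(\ab{Q})\le w(Q)\le d(Q)$ and
$w(Q^{*m})\le m\,w(Q)$.

\subsection{Presentation length}
A polygon with $\ell\ge3$ sides can be cut into $\ell-2$ triangles, so
$T(\Gamma)$ counts the triangles in a smallest presentation complex. The
standard presentation gives $T(G)\le2E$. The Reidemeister--Schreier process
does not lengthen relators, so for a subgroup $\Gamma'$ of finite index in
$\Gamma$,
\begin{equation}\label{eq:submult}
T(\Gamma')\le[\Gamma:\Gamma']\,T(\Gamma).
\end{equation}

\section{Presentations for an arbitrary flag complex}\label{sec:construct}
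\noindent Our relators are built from those of Dicks and Leary~\cite{DL}, who
attach a word $e_1^k\cdots e_l^k$ to each edge loop $(e_1,\ldots,e_l)$ and each
integer $k$. They observed that, modulo relations coming from the triangles of
$\Sigma$, it is enough to use loops that normally generate $P$. For simply
connected $\Sigma$, S.~Papadima and A.~Suciu~\cite{PS} used a maximal tree to
reduce this to a presentation of $H$ with $N-1$ generators. To reach the
homological bound, we must avoid spending a relation on each triangle.

\subsection{The case of a triangle}\label{sec:triangle}
Let $a,b,c$ be the directed edges around a triangle. The relation with $k=1$
eliminates $c=(ab)^{-1}$. The relation with $k=2$ then reads $a^2b^2=(ab)^2$,
which says that $a$ and $b$ commute. The relations for all other $k$ follow.

For a general $\Sigma$, we can impose the relation with $k=2$ on every loop by
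imposing it on a basis of $L$. This deals with all the triangles at once, using
$E-N+1$ relations.

\subsection{The construction}
Fix $n\ge1$. Let $F$ be the free group on a letter $t$ and letters $x_v$ for
$v\in V\setminus\{o\}$, and put $x_o=1$. Define $\phi:F\to\Gamma_n$ by
$\phi(x_v)=vo^{-1}$ and $\phi(t)=o^n$. For an edge path $p=(v_0,\ldots,v_l)$
and an integer $k$, set
\[
\theta_k(p)=(x_{v_0}x_{v_1}^{-1})^k(x_{v_1}x_{v_2}^{-1})^k\cdots
(x_{v_{l-1}}x_{v_l}^{-1})^k .
\]
This respects concatenation and reversal of paths, so it defines a homomorphism
$\theta_k:L\to F$, which is trivial for $k=0$ and $k=1$. Consecutive vertices
of $p$ commute in $G$, so $\phi\theta_k(p)=v_0^kv_l^{-k}$. Put
\[
y_{v,k}=\theta_k(p_v),\qquad z_{v,k}=y_{v,k}^{-1}\,y_{v,k+1}.
\]
Then $z_{v,0}=x_v$, $z_{o,k}=1$ and $\phi(z_{v,k})=o^kvo^{-k-1}$.

\begin{proposition}\label{prop:big}
The map $\phi$ is surjective, and its kernel $R$ is the normal closure of the
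subgroups $\theta_2(L),\ldots,\theta_{n+1}(L)$ and the $N-1$ words
\begin{equation}\label{eq:conj}
t\,x_v\,t^{-1}z_{v,n}^{-1}\qquad(v\ne o).
\end{equation}
\end{proposition}
\begin{proof}
Let $Q$ be the quotient of $F$ by this normal closure. The formulae above show
that $\phi$ factors through $Q$. Label the $v$-edge of $K_n$ that starts at $k$
by $z_{v,k}$ if $0\le k\le n-2$, and by $z_{v,n-1}t$ if $k=n-1$. The images of
these labels under $\phi$ are the Schreier generators of $\Gamma_n$ for the
transversal $1,o,\ldots,o^{n-1}$, so $\phi$ is surjective.

We claim that the label around each square of $K_n$ is trivial in $Q$. Let
$\{u,v\}$ be an edge of $\Sigma$ and write $x=x_ux_v^{-1}$. Applying $\theta_k$
to the loop $p_u^{-1}(u,v)p_v$ shows that $y_{u,k}=x^ky_{v,k}$ in $Q$ for
$0\le k\le n+1$. Hence $z_{u,k}=y_{v,k}^{-1}\,x\,y_{v,k+1}$ for $0\le k\le n$,
and so
\[
z_{u,k}\,z_{v,k+1}=y_{v,k}^{-1}\,x\,y_{v,k+2}=z_{v,k}\,z_{u,k+1}
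\qquad(0\le k\le n-1).
\]
This proves the claim for the squares that start at a vertex $k\le n-2$. For
those that start at $n-1$, first move $t$ to the right using
$tz_{v,0}=z_{v,n}t$ and $tz_{u,0}=z_{u,n}t$, and then use the same identity.

The labelling therefore defines a homomorphism
$\psi:\Gamma_n=\pi_1(K_n,0)\to Q$. It sends $o^n$ to $t$ and $vo^{-1}$ to
$x_v$, so it is a left inverse of the map $Q\to\Gamma_n$ induced by $\phi$.
\end{proof}

\subsection{Removing relations}
By the \emph{basic relators} we mean the $N-1$ words~\eqref{eq:conj} together
with the images under $\theta_2$ of our basis of $L$. There are $E$ of them.
Let $R_0$ be their normal closure in $F$.

\begin{lemma}\label{lem:factor}
For every $k$, the map $L\to F/R_0$ induced by $\theta_k$ factors through $P$.
\end{lemma}
\begin{proof}
The kernel of $L\to P$ is generated by the loops $q\,\tau\,q^{-1}$, where $q$
is a path starting at $o$ and $\tau=(u,v,v',u)$ bounds a $2$-simplex. With
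$a=x_ux_v^{-1}$ and $b=x_vx_{v'}^{-1}$, we have
$\theta_k(\tau)=a^kb^k(ab)^{-k}$. Since $\theta_2(L)\subset R_0$, this word
lies in $R_0$ for $k=2$. As in \S\ref{sec:triangle}, it follows that $a$ and
$b$ commute modulo $R_0$, so the word lies in $R_0$ for every $k$.
\end{proof}

\begin{theorem}\label{th:upper}
The subgroup $R$ is the normal closure of $E+w(P^{*(n-1)})$ elements, and the
relation module $R/[R,R]$ can be generated by $E+(n-1)\delta$ elements.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:factor}, the maps $\theta_3,\ldots,\theta_{n+1}$ combine to
give a homomorphism $P^{*(n-1)}\to F/R_0$. By Proposition~\ref{prop:big}, the
normal closure of its image is $R/R_0$. Hence $R/R_0$ is also the normal
closure of the image of any normal generating set of $P^{*(n-1)}$. This proves
the first assertion.

Similarly, $R/R_0[R,R]$ is generated as a module by the images of $n-1$
homomorphisms from $P$. Each image is abelian, so it can be generated by
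$\delta$ elements. The submodule $R_0[R,R]/[R,R]$ is generated by the $E$ basic
relators.
\end{proof}

\begin{remark}\label{rem:explicit}
The construction is explicit. If the loops $\lambda_1,\ldots,\lambda_r\in L$
normally generate $P$, then $\Gamma_n$ is presented by the basic relators and
the words $\theta_k(\lambda_i)$ with $3\le k\le n+1$ and $1\le i\le r$.
\end{remark}

\section{Computing the deficiency}\label{sec:defic}
\subsection{Homology}
The following calculation is the analogue for finite covers of one made for $H$
by Leary and M.~Saadeto\u{g}lu~\cite{LS}.

\begin{lemma}\label{lem:homology}
$H_1(\Gamma_n)\cong\Z^N$ and $H_2(\Gamma_n)\cong\Z^E\oplus H_1(\Sigma)^{n-1}$.
\end{lemma}
\begin{proof}
Let $(C_*,\partial)$ be the augmented simplicial chain complex of $\Sigma$, and
let $A=\Z[s]/(s^n-1)$. Opposite faces of a cube of $K_n$ differ by the deck
transformation $s$. So the cellular chain complex of $K_n$ has $C_j\otimes A$
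in degree $j+1$, with boundary map $\partial\otimes(s-1)$.

Multiplication by $s-1$ on $A$ has kernel $A_0\cong\Z$ and image
$J\cong\Z^{n-1}$, and $A=J\oplus\Z$ as an abelian group. Let
$B_j\subset Z_j\subset C_j$ be the boundaries and cycles, and choose a
splitting $C_j=Z_j\oplus C_j'$. In degree $j+1$ the cycles of $K_n$ are
$(Z_j\otimes A)\oplus(C_j'\otimes A_0)$, and the boundaries are $B_j\otimes J$.
Thus
\[
H_{j+1}(\Gamma_n)\cong\big((Z_j/B_j)\otimes J\big)\oplus Z_j\oplus C_j'
\cong\widetilde H_j(\Sigma)^{n-1}\oplus C_j .
\]
Now take $j=0$ and $j=1$.
\end{proof}

\subsection{Optimality}
\begin{theorem}\label{th:defic}
We have $d(\Gamma_n)=N$ and
\[
E-N+(n-1)\delta=\adef(\Gamma_n)\le\defic(\Gamma_n)\le E-N+w(P^{*(n-1)}).
\]
In particular, the number of module generators in Theorem~\ref{th:upper} is the
least possible.
\end{theorem}
\begin{proof}
The upper bounds come from Theorem~\ref{th:upper}. By Lemma~\ref{lem:homology}
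and the structure theorem for finitely generated abelian groups,
$\rk H_1(\Gamma_n)=N$ and $d(H_2(\Gamma_n))=E+(n-1)\delta$. The lower bounds
follow from this and~\eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:efficient}
If $w(P)=\delta$, then the presentation in Remark~\ref{rem:explicit}, with
$r=\delta$, is efficient, and $\defic(\Gamma_n)=E-N+(n-1)\delta$. \qed
\end{corollary}

\begin{example}
The hypothesis holds whenever $d(P)=\delta$, and hence for free groups and
surface groups. It holds for knot groups, which are normally generated by a
meridian. Killing lifts of generators of $\ab{P}$ always leaves a perfect
group, so it holds for soluble groups. Finally, a finite group that is not
perfect has the same weight as its abelianization~\cite{Kutzko}.
\end{example}

\begin{example}
Let $\Sigma$ be any flag triangulation of a closed surface of Euler
characteristic $\chi$. Then $E=3(N-\chi)$ and $\delta=2-\chi$, so
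\[
\defic(\Gamma_n)=2N-3\chi+(n-1)(2-\chi).
\]
For the projective plane, which is studied in~\cite[\S8.2]{BT}, the deficiency
is $2N+n-4$.
\end{example}

\section{Bounds on presentation length}\label{sec:length}
\subsection{When $\Sigma$ is $1$-acyclic}
\begin{proposition}\label{prop:log}
Fix $\Sigma$ with $H_1(\Sigma)=0$. For $n\ge2$, one can write $\Gamma_n=F'/R'$
in such a way that the relation module is generated by $O(\log n)$ words of
length at most three. If $\Sigma$ is simply connected, these words normally
generate $R'$.
\end{proposition}
\begin{proof}
Each basic relator is a product of boundedly many powers of words of length at
most two, with exponents of absolute value at most $n+1$. Repeated squaring
therefore gives a sequence $f_1,\ldots,f_m$ in $F$, with $m=O(\log n)$, which
contains the basic relators, and in which each term is a product of two
generators, earlier terms, or inverses of these.

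Form $F'$ by adding a generator $\xi_j$ for each $f_j$. The $m$ words of length
three that define the $\xi_j$ normally generate the kernel of the retraction
$F'\to F$. Adjoin to them the letters $\xi_j$ that stand for basic relators. By
the proof of Theorem~\ref{th:upper}, the basic relators generate $R/[R,R]$ when
$\delta=0$, and they normally generate $R$ when $P=1$. The result follows.
\end{proof}

\subsection{Holonomy around a vertex}
The lower bound combines two ideas from elsewhere. The first is that each
vertex of the universal cover of $K$ contributes a copy of $P$ through its
link; this underlies~\cite{BB} and Leary's branched covers~\cite{Leary}. The
second is to show that each triangle of a presentation accounts for a bounded
amount of geometry, however long its sides are. This is in the spirit of
Delzant's work~\cite{Delzant} and of N.~Lazarovich's linear bounds for
finite-index subgroups of hyperbolic groups~\cite{Lazarovich}.

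For $u,v\in V$, write $u\sim v$ if $u$ and $v$ are equal or adjacent. In that
case let $\step{u}{v}\in\Pbar$ be the class of the loop $p_u^{-1}(u,v)p_v$,
with $\step{u}{u}=1$. A \emph{walk} is a sequence $v_0\sim\cdots\sim v_l$.
Since $\Sigma$ is flag, and by the definition of $\Pbar$,
\begin{equation}\label{eq:short}
\step{v_0}{v_1}\cdots\step{v_{l-1}}{v_l}=1
\quad\text{whenever } v_l=v_0\text{ and }l\le4 .
\end{equation}

Choose a vertex $b(\sigma)$ in each simplex $\sigma$. A walk with
$v_0\in\sigma$ and $v_l\in\tau$ has a \emph{value} from $\sigma$ to $\tau$,
namely
\[
\step{b(\sigma)}{v_0}\,\step{v_0}{v_1}\cdots\step{v_{l-1}}{v_l}\,
\step{v_l}{b(\tau)} .
\]
By~\eqref{eq:short}, values multiply when a walk ending in $\tau$ is followed
by a walk starting in~$\tau$. Call $\sigma$ and $\tau$ \emph{close} if
$u\sim v$ for some $u\in\sigma$ and $v\in\tau$.

\begin{definition}\label{def:c}
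For simplices $\sigma$ and $\tau$, define $c(\sigma,\tau)\in\Pbar$ as follows.
\begin{enumerate}
\item[(i)] If $\sigma$ and $\tau$ are close, it is the value of a walk $u,v$
with $u\in\sigma$ and $v\in\tau$.
\item[(ii)] If they are not close, but some vertex $s$ is adjacent to every
vertex of $\sigma\cup\tau$, it is the value of a walk $u,s,v$ with $u\in\sigma$
and $v\in\tau$.
\item[(iii)] Otherwise it is $1$.
\end{enumerate}
\end{definition}

The choices do not matter, by~\eqref{eq:short}. In~(i), two choices differ by a
closed walk $u,v,v',u',u$. In~(ii), changing $u$ or $v$ introduces a closed
walk of length three, and changing $s$ introduces the closed walk $u,s,v,s',u$.
Note that $c(\sigma,\sigma)=1$ and $c(\tau,\sigma)=c(\sigma,\tau)^{-1}$.

For $y\in G$ and $g,h\in G\setminus\{y\}$, put
$c_y(g,h)=c(\sigma_y(g),\sigma_y(h))$. The \emph{holonomy around $y$} of a
closed sequence $g_0,g_1,\ldots,g_l=g_0$ in $G\setminus\{y\}$ is
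\[
c_y(g_0,g_1)\,c_y(g_1,g_2)\cdots c_y(g_{l-1},g_l)\in\Pbar .
\]
It is trivial if $l\le2$. For $l\ge3$ it is the product of the holonomies of
the $l-2$ triples $(g_0,g_i,g_{i+1})$, $1\le i\le l-2$, which we call the
\emph{triangles} of the sequence.

We say that a triple $(g,h,k)$ \emph{encloses} $y$ if $y\notin\{g,h,k\}$ and
its holonomy around $y$ is non-trivial. This does not depend on the order of
the triple, and it is invariant under left translation by $G$.

\subsection{A local argument: the points enclosed by a triangle}
\begin{proposition}\label{prop:seven}
A triple $(g,h,k)$ encloses at most seven elements of $G$, and they all lie in
$I(g,h)\cup I(h,k)\cup I(k,g)$.
\end{proposition}

Let $m$ be the median of $g,h,k$. A \emph{corner} of $I(g,m)$ is a point
$y\in I(g,m)\setminus\{g,m\}$ such that $\sigma_y(g)$ and $\sigma_y(m)$ are not
close. Corners of $I(h,m)$ and $I(k,m)$ are defined in the same way. The
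proposition follows from the next two lemmas.

\begin{lemma}\label{lem:corner}
If the triple encloses $y$ and $y\ne m$, then $y$ is a corner of $I(g,m)$,
$I(h,m)$ or $I(k,m)$.
\end{lemma}
\begin{proof}
Suppose that each of $D_y(g)$, $D_y(h)$, $D_y(k)$ meets $D_y(m)$. Then we can
choose one vertex from each of $\sigma_y(g)$, $\sigma_y(h)$, $\sigma_y(k)$ so
that all three lie in the simplex $\sigma_y(m)$. By rule~(i), the holonomy is
the value of the closed walk through these three vertices, so it is trivial.

We may therefore assume, after renaming, that $D_y(g)\cap D_y(m)=\emptyset$.
Lemma~\ref{lem:words} gives $y\in I(g,m)$ and
$\sigma_y(m)\subset\sigma_y(h)\cap\sigma_y(k)$. If there were
$u\in\sigma_y(g)$ and $v\in\sigma_y(m)$ with $u\sim v$, the holonomy would be
the value of the walk $u,v,v,u$, which is trivial. So $y$ is a corner.
\end{proof}

\begin{lemma}\label{lem:two}
The triple encloses at most two corners of $I(g,m)$.
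\end{lemma}
\begin{proof}
We first show that a corner $y$ lies on every geodesic from $g$ to $m$. In any
such geodesic that passes through $y$, the letters just before and just after
$y$ have their vertices in $\sigma_y(g)$ and $\sigma_y(m)$ respectively, so no
shuffle exchanges them. Any other shuffle gives a geodesic that still passes
through $y$. All geodesics from $g$ to $m$ are related by shuffles, so the
assertion follows. In particular, the corners are linearly ordered by their
distance from $g$.

If $y$ is a corner then $m$ lies in $I(y,h)$ and in $I(y,k)$. So $y\ne h,k$ and
$D_y(m)\subset D_y(h)\cap D_y(k)$. Applying rule~(i) with a single vertex of
$\sigma_y(m)$ gives
\begin{equation}\label{eq:hk}
c_y(h,k)=c_y(h,m)\,c_y(m,k).
\end{equation}
We claim that, with at most one exception, the corners also satisfy
\begin{equation}\label{eq:gh}
c_y(g,h)=c_y(g,m)\,c_y(m,h).
\end{equation}

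This is clear if $D_y(h)=D_y(m)$. Among the remaining corners, if there are
any, let $y_0$ be the nearest to $g$, and let $y$ be any other. Choose reduced
words $\alpha$, $\beta$, $\gamma$ for $y_0^{-1}y$, $y^{-1}m$, $m^{-1}h$. Then
$\alpha\beta\gamma$ is reduced. Choose a letter
$a\in D_{y_0}(h)\setminus D_{y_0}(m)$, and let $s$ be its vertex. By
Lemma~\ref{lem:words}(\ref{w:first}), some occurrence of $a$ in
$\alpha\beta\gamma$ can be shuffled to the front, and since
$a\notin D_{y_0}(m)$ this occurrence lies in $\gamma$. Hence $s$ is adjacent to
every vertex that appears in $\alpha$ or $\beta$, and $s\in\sigma_y(h)$.

Every vertex of $\sigma_y(m)$ appears in $\beta$. Every geodesic from $g$ to
$y$ extends to a geodesic from $g$ to $m$, and so passes through $y_0$;
therefore every vertex of $\sigma_y(g)$ appears in $\alpha$. Thus $s$ is
adjacent to every vertex of $\sigma_y(g)\cup\sigma_y(m)$. Choose
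$u\in\sigma_y(g)$ and $v\in\sigma_y(m)$. By rule~(ii), $c_y(g,m)$ is the value
of the walk $u,s,v$. By rule~(i), $c_y(m,h)$ is the value of $v,s$, and
$c_y(g,h)$ is the value of $u,s$. This proves~\eqref{eq:gh} for every corner
other than $y_0$.

The same argument applies with $k$ in place of $h$. So at all but at most two
corners we have~\eqref{eq:hk}, \eqref{eq:gh} and its analogue for $k$, and
these give
\[
c_y(g,h)\,c_y(h,k)=c_y(g,m)\,c_y(m,k)=c_y(g,k). \qedhere
\]
\end{proof}

The enclosed points are therefore among the median and two corners of each of
the three intervals, which proves Proposition~\ref{prop:seven}.

\subsection{The global count}
Let $\Gamma$ have finite index in $G$, and let $X$ be its Cayley graph with
respect to any finite generating set. For $y\in G\setminus\Gamma$, the vertices
of a loop in $X$ form a closed sequence in $G\setminus\{y\}$. Holonomy around
$y$ thus defines a homomorphism $\pi_1(X,1)\to\Pbar$.

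\begin{lemma}\label{lem:onto}
Every element of $\Pbar$ is conjugate to an element in the image of this
homomorphism.
\end{lemma}
\begin{proof}
Choose a $\Gamma$-equivariant map $G\to\Gamma$, written $x\mapsto\hat x$. For
each directed edge $(x,x')$ of the Cayley graph of $G$, choose a path in $X$
from $\hat x$ to $\hat x'$, again equivariantly. There are finitely many orbits
of edges, so for some $\rho\ge1$ the vertices of this path always lie within
distance $\rho$ of $x$ in $G$.

Consider the closed sequence $x,\hat x,\ldots,\hat x',x',x$. A geodesic between
two of its terms stays within distance $2\rho$ of $x$. So if
$\dist(x,y)>2\rho$, Proposition~\ref{prop:seven} shows that none of its
triangles encloses $y$, and its holonomy is trivial. It follows that if a loop
in the Cayley graph of $G$ stays further than $2\rho$ from $y$, then replacing
its edges by the chosen paths gives a loop in $X$ with conjugate holonomy.

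Now let $(v_0,\ldots,v_l)$ be an edge loop in $\Sigma$ based at $o$, and fix an
integer $M>2\rho$. For each $i$, join $yv_{i-1}^M$ to $yv_i^M$ by the path
through the points
\[
y\,v_{i-1}^a\,v_i^b,\qquad a,b\ge0,\quad\max(a,b)=M .
\]
These points are at distance at least $M$ from $y$. Along the path, $\sigma_y$
takes the values $\{v_{i-1}\}$, $\{v_{i-1},v_i\}$, $\{v_i\}$ in turn. The loop
formed by these $l$ paths therefore has holonomy
$\step{v_0}{v_1}\cdots\step{v_{l-1}}{v_l}$, and every element of $\Pbar$ has
this form.
\end{proof}

\begin{theorem}\label{th:length}
If $\Gamma$ has finite index in $G$, then $7\,T(\Gamma)\ge w(\Pbar)[G:\Gamma]$.
\end{theorem}
\begin{proof}
Take a presentation that realizes $T(\Gamma)$, with Cayley graph $X$. Reading
each relator from each vertex gives a family of loops that normally generate
$\pi_1(X,1)$, once they are joined to the basepoint. Let $\mathcal T$ be the
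family of all triangles of these loops, counted with multiplicity. Then
$\Gamma$ acts freely on $\mathcal T$ with $T(\Gamma)$ orbits.

Let $y\in G\setminus\Gamma$. By Lemma~\ref{lem:onto}, the holonomies around $y$
of the members of $\mathcal T$ normally generate $\Pbar$. So at least
$w(\Pbar)$ members of $\mathcal T$ enclose $y$.

Now count the $\Gamma$-orbits of pairs $(\Delta,y)$ in which
$\Delta\in\mathcal T$ encloses $y\in G\setminus\Gamma$. The action on
$G\setminus\Gamma$ is free with $[G:\Gamma]-1$ orbits, so
Proposition~\ref{prop:seven} gives
\[
7\,T(\Gamma)\ge w(\Pbar)\big([G:\Gamma]-1\big).
\]
Apply this inequality to $\Gamma\cap\Gamma_n$, whose index $j$ in $\Gamma$
tends to infinity with $n$. Together with~\eqref{eq:submult}, it gives
$7j\,T(\Gamma)\ge w(\Pbar)(j[G:\Gamma]-1)$. Divide by $j$ and let
$j\to\infty$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Suppose that $\Pbar=P$. If $H$ is finitely presented then
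$T(\Gamma_n)=O(\log n)$. Otherwise $n/7\le T(\Gamma_n)\le2En$.
\end{corollary}
\begin{proof}
By the Bestvina--Brady theorem, $H$ is finitely presented if and only if $P=1$.
In that case apply Proposition~\ref{prop:log}. If $P\ne1$ then $w(\Pbar)\ge1$,
and we apply Theorem~\ref{th:length} and~\eqref{eq:submult}.
\end{proof}

\begin{remark}
The hypothesis holds for the barycentric subdivision of any simplicial complex.
In a flag complex, a loop of length four that repeats a vertex or has a
diagonal is null-homotopic. In a barycentric subdivision, any other such loop
passes through the barycentres of simplices $\sigma_1,\tau_1,\sigma_2,\tau_2$
with $\sigma_i\subset\tau_j$ for all $i,j$. It therefore lies in the star of
the barycentre of $\tau_1\cap\tau_2$.
\end{remark}

\begin{remark}
In a torsion-free group, relators of length at most two can be eliminated
without lengthening the others. So Theorem~\ref{th:defic} gives
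$T(\Gamma_n)\ge E+(n-1)\delta$ for every $\Sigma$. The only case in which we
have not decided whether $T(\Gamma_n)$ grows linearly is therefore the one in
which $P$ is non-trivial, perfect, and normally generated by loops of length
four.
\end{remark}

\section{The remaining case of the conjecture}\label{sec:limits}
\noindent The procedure of Bridson and Tweedale leaves at least $w(P)$ families
of $n$ relations~\cite[\S8.1]{BT}. Theorem~\ref{th:upper} can do better,
because one relator may involve several copies of $P$.

\begin{example}
Let $P$ be the alternating group $A_5$. Choose an element $a$ of order~$2$ in
the first factor of $P*P$ and an element $b$ of order~$3$ in the second. The
relation $ab=1$ kills both of them, so $w(P*P)=1$. Hence
\[
E-N=\adef(\Gamma_n)\le\defic(\Gamma_n)\le E-N+\lfloor n/2\rfloor .
\]
\end{example}

To prove the conjecture, one must rule out much greater savings of this kind.

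\begin{proposition}\label{prop:weight}
If $\defic(\Gamma_n)\to\infty$, then $w(P^{*m})\to\infty$. Consequently,
\cite[Conjecture~6.1]{BT} implies that $w(Q^{*m})\to\infty$ for every
non-trivial finitely presented group $Q$.
\end{proposition}
\begin{proof}
The first statement follows from Theorem~\ref{th:defic}. For the second, every
finitely presented group is the fundamental group of a finite connected flag
complex.
\end{proof}

We know of no non-trivial finitely presented perfect group $Q$ for which this
conclusion has been established. Wiegold's problem, which asks whether a
finitely generated perfect group can have weight greater than one, was answered
only in 2025, when L.~Chen and Y.~Lodha~\cite{CL} proved that a free product of
two non-trivial left-orderable groups has weight at least two.

The conclusion also contains the Kervaire conjecture for finitely presented
groups, a proof of which was announced in 2026~\cite{Kervaire}. Indeed, suppose
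that an element $r(x)$ normally generates $Q*\langle x\rangle$. If $b$ normally
generates a group $B$, then $r(b)$ normally generates $Q*B$. By induction,
$w(Q^{*m})\le1$ for every $m$.

\end{document}
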